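# Stable and unstable explicit multisolitons in systems with time- and space-modulated nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit breathing, resonant, quasiperiodic and moving solitons with arbitrarily many humps for nonlinear Schrödinger equations with a localized attractive nonlinearity modulated in time and space. We prove that they are linearly stable in a family with alternating signs, and orbitally stable for all times in a family without zeros. We also derive a closed-form instability criterion, which shows that each nonlinearity in the class supports only finitely many stable orders. For a Gaussian nonlinearity in a harmonic trap we prove that the fundamental soliton is stable and that every order $n\ge3$ is unstable.

*Introduction.-* Feshbach resonances allow the interactions in a Bose-Einstein condensate to be shaped in space and time. For suitable shapes, a similarity transformation solves the nonlinear Schrödinger (NLS) equation in closed form. Building on the stationary construction of Ref. [1], Belmonte-Beitia, Pérez-García, Vekslerchik and Konotop [2] obtained in this way breathing, resonant and quasiperiodic solitons with $n-1$ zeros, for a Gaussian nonlinearity in a harmonic trap. In their simulations only $n=1$ survived perturbations.

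The method has since been extended to other traps, to lattices and to higher dimensions (see [3,4] and the review [5]). Stability has been examined numerically in these works. For example, Yan and Jiang [3] observed stable waves with one and two peaks after adding a Gaussian potential. Exact multihump states have also been designed for a constant nonlinearity [6]. Rigorous results are available for positive solutions in symmetric traps [7,8], and for antiphase states of weakly coupled lattices [9]. We know of no proof of stability or instability for the multisolitons of Ref. [2].

In this letter we obtain explicit multisolitons of every order together with a proof of their stability, valid for every time modulation allowed by the transformation. We then show that the nonlinearity must be adapted to the order, because any fixed one makes all high orders unstable. For the model of Ref. [2] we decide every case except even perturbations of $n=2$.

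*General theory.-* Consider

$$i\psi_t=-\psi_{xx}+v(t,x)\psi+g(t,x)|\psi|^2\psi .\tag{1}$$

Let $p(\xi)>0$ be smooth, and put $r=p^{-1/2}$ and $V=r''/r$. We call $p$ *admissible* if $r'/r\sim\xi$ and $V\sim\xi^2$ as $|\xi|\to\infty$. For smooth $\gamma(t)>0$, $\delta(t)$ and $\varphi_0(t)$, define

$$\xi=\gamma x+\delta,\qquad \tau=\int_0^t\gamma^2dt,\qquad \varphi=-\frac{\gamma_t}{4\gamma}x^2-\frac{\delta_t}{2\gamma}x+\varphi_0,$$

$$v=\gamma^2V(\xi)-\varphi_t-\varphi_x^2,\qquad g=-\gamma\,p(\xi)^3 .$$

These are the coefficients of Ref. [2] with $F'=p$ and $\mu=0$. The lens transformation $\psi=\sqrt\gamma\,e^{i\varphi}u(\tau,\xi)$ [10] preserves the $L^2$ norm and turns Eq. (1) into

$$iu_\tau=-u_{\xi\xi}+Vu-p^3|u|^2u .\tag{2}$$

This equation is well posed, with conserved norm and energy, in the algebra $\Sigma=\{u\in H^1:\xi u\in L^2\}$.

Let $S$ be the lemniscatic sine, defined by $S''=-2S^3$, $S(0)=0$, $S'(0)=1$. It satisfies $S'^2=1-S^4$ and vanishes at the multiples of $\varpi=2.622057\ldots$. For each $n\ge1$, Eq. (2) has the stationary solution

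$$U_n=\sqrt2\,\eta\,p^{-1/2}S(y),\qquad y=\eta\int_{-\infty}^{\xi}p,\qquad \eta=\frac{\ell}{\int_{\mathbb R}p},\qquad \ell=n\varpi,\tag{3}$$

with $n-1$ zeros. It gives the solution $\psi_n=\sqrt\gamma\,e^{i\varphi}U_n$ of Eq. (1). Linearizing Eq. (2) with $u=U_n+a+ib$ yields

$$a_\tau=L_-b,\qquad b_\tau=-L_+a,\qquad L_\pm=-\partial_\xi^2+V-(2\pm1)p^3U_n^2 .\tag{4}$$

We use three notions.

- $U_n$ is *orbitally stable* if data close to it in $\Sigma$ stay close to the circle $\{e^{i\theta}U_n\}$ for all $\tau$.
- It is *linearly stable* if every solution of Eq. (4) stays bounded in $\Sigma$ modulo the phase mode $iU_n$.
- It is *unstable* if Eq. (4) has a positive eigenvalue and there are data arbitrarily close to $U_n$ in $\Sigma$ that leave a fixed $L^2$ neighborhood of the circle.

Stability passes to $\psi_n$, with distances measured in $L^2$, for all $\gamma$ and $\delta$. Instability passes to $\psi_n$ whenever $\tau\to\infty$. This holds for all the drives of Ref. [2], since there $\gamma^{-1}\cos2\tau$ solves a Mathieu equation with a strictly positive coefficient and so has infinitely many zeros.

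The similarity variable simplifies the perturbations as well. Write $w=(\eta p)^{-1/2}W(y)$ and $m=(\eta p)^{-2}$. Then

$$\|w\|^2=\int_0^\ell mW^2dy,\qquad \langle L_\pm w,w\rangle=\int_0^\ell\left[W'^2-(4\pm2)S^2W^2\right]dy .\tag{5}$$

By l'Hôpital's rule,

$$y^2m\to0,\qquad \alpha:=-y\,m_y/m\to2\qquad(y\to0),\tag{6}$$

and likewise at $y=\ell$. Hardy's inequality then shows that $w\mapsto W$ identifies $\Sigma$ with $H_0^1(0,\ell)$. The profile $p$ enters Eq. (5) only through the weight $m$.

By Sturm's theorem, zero is the $n$th eigenvalue of $L_-$. The equation $W''+6S^2W=0$ has the solutions $S'$ and $h=S+yS'$, with $(h/S')'=2/S'^2$. Thus $h$ has one zero between consecutive zeros of $S'$ and one after the last, and $h(\ell)\ne0$. The eigenvalues of $L_+$ therefore satisfy

$$e_1<\dots<e_n<0<e_{n+1}.$$

*Stability criteria.-* Let $\langle\cdot\rangle$ and $\operatorname{Var}$ denote the mean and variance over $0<y<\ell$, and set

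$$f=mS^2,\qquad Z=f-\int^y mSS'\,dy,\qquad \Delta_n=\operatorname{Var}Z-\langle f^2\rangle .\tag{7}$$

**Result 1.** *Let $p$ be admissible.*

*(i) If $\Delta_n>0$, then $U_n$ is unstable.*

*(ii) If $\Delta_1<0$, then $U_1$ is orbitally stable. If $p$ is even and $\Delta_2<0$, then $U_2$ is orbitally stable among odd functions.*

*(iii) If $e_1+e_{n+1}>0$, then $U_n$ is linearly stable.*

Parts (i) and (ii) combine the Vakhitov-Kolokolov and Jones-Grillakis arguments [11-13] with the exact identity

$$q:=\langle L_+^{-1}U_n,U_n\rangle=\eta^3\ell\,\Delta_n .\tag{8}$$

To derive it, note that the Dirichlet Green function of $-\partial_y^2-6S^2$ is

$$G(y,z)=\tfrac12h(y)S'(z)-\frac{h(y)h(z)}{2\ell}\qquad(y\le z),\tag{9}$$

and that $q=2\eta^3\iint G(y,z)(mS)(y)(mS)(z)\,dy\,dz$. First cut $m$ off near both ends and put $R=\int_y^\ell mSS'$. Since $mSh=f-yR'$, integration by parts gives

$$\int mSh=\int(f+R),\qquad 2\int mShR=\int(2fR+R^2).$$

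With $Z=f+R$, these relations give Eq. (8). The cutoff can be removed because $U_n\in L^2$, $f$ is bounded, and $Z$ grows at most logarithmically at the ends.

*Proof of (i).* Let $q>0$ and consider $L_-+\lambda^2L_+^{-1}$. Its $n$th eigenvalue is positive for small $\lambda>0$, by first-order perturbation theory. It is negative for large $\lambda$, as one sees on the negative subspace of $L_+$. Hence the operator has a null vector $b$ for some $\lambda>0$, and $e^{\lambda\tau}(-\lambda L_+^{-1}b,\,b)$ solves Eq. (4).

Let $A$ be the generator of Eq. (4). Finite-rank changes make $L_\pm$ positive, and hence make $A$ skew-adjoint in an equivalent norm. So $e^{\tau A}$ is unitary plus compact, and its growth exponent $\Lambda>0$ is the real part of an eigenvalue. Take $w_0\ne0$ in the real invariant line or plane $E$ of a corresponding eigenvector.

We have $\|e^{\tau A}\|\le Ce^{3\Lambda\tau/2}$, and the nonlinear remainder is quadratic in $\Sigma$. For $u(0)=U_n+\epsilon w_0$, Duhamel's formula and a continuity argument give

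$$\|u-U_n-\epsilon e^{\tau A}w_0\|_\Sigma\le C\epsilon^2e^{2\Lambda\tau}$$

until $\epsilon e^{\Lambda\tau}$ reaches a small fixed value. Since $iU_n\notin E$, the $L^2$ distance from the circle is then bounded below independently of $\epsilon$.

*Proof of (ii).* Orbital stability holds when $L_+$ has one negative eigenvalue and no kernel, $L_-\ge0$ has its kernel spanned by the wave, and $q<0$ [12]. These conditions hold for $n=1$. For odd perturbations of $U_2$, the interval in Eq. (5) becomes $(0,\varpi)$ and the counts are those of $n=1$.

*Proof of (iii).* We build a positive conserved quantity, in the spirit of the definitizing polynomials of Krein and Langer. Choose $-e_1<\Omega<e_{n+1}$ and let

$$P(a,b)=\langle L_+a,a\rangle+\langle L_-b,b\rangle-2\Omega\langle a,b\rangle .$$

Since $L_-\ge L_+$,

$$2P\ge\langle(L_+-\Omega)(a+b),a+b\rangle+\langle(L_++\Omega)(a-b),a-b\rangle .$$

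Thus $P$ is positive on a subspace of codimension $n$, and it cannot be nonpositive on a subspace of dimension $n+1$. For $a\perp U_n$ define

$$Q_+(a)=\langle(L_+-\Omega^2L_-^{-1})a,a\rangle,\qquad Q_-(b)=\langle(L_--\Omega^2L_+^{-1})b,b\rangle .$$

Completing squares gives

$$P(a,\Omega L_-^{-1}a+w)=Q_+(a)+\langle L_-w,w\rangle,$$

$$P(\Omega L_+^{-1}b+w,b)=Q_-(b)+\langle L_+w,w\rangle .$$

Each of $L_\pm$ has an $n$-dimensional nonpositive subspace, so both $Q_\pm$ must be strictly positive. They are compact perturbations of a squared norm on $\Sigma$, and are therefore coercive.

Equation (4) preserves the condition $a\perp U_n$, and differentiation shows that it then conserves $Q_+(a)+Q_-(b)$. Finally, $Q_-(U_n)>0$ gives $q<0$. General data can therefore be reduced to $a\perp U_n$ by subtracting a multiple of the solution $(L_+^{-1}U_n,-\tau U_n)$, whose only growth is a phase drift. This proves (iii).

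*Stable multisolitons.-* We now replace the single Gaussian of Ref. [2] by a row of Gaussians,

$$p(\xi)=\sum_{j=0}^{k}c_j\,e^{-(\xi-jD)^2},\qquad c_j>0 .\tag{10}$$

This profile is admissible, the interaction is attractive and localized, and $y$ in Eq. (3) is a sum of error functions. The potential $V$ is asymptotically harmonic and has narrow wells midway between the Gaussians.

**Result 2.** *(a) Let $k=n$ and $\sigma=1/(Dn^2)$, and take*

$$c_0=c_n=\tfrac12[\varpi+(n-1)\sigma],\qquad c_1=\dots=c_{n-1}=\varpi-\sigma .$$

*There is an absolute constant $C_0$ such that, for every $n$, the soliton $U_n$ is linearly stable whenever $D\ge C_0\sqrt{\log 2n}$.*

*(b) Let $k\ge2$, and fix weights with sum $\varpi$ and with $c_0,c_k$ close enough to $\varpi/2$. For all large $D$, the soliton $U_1$ has at least $k$ humps and is orbitally stable.*

*Proof of (a).* Below, $c$ and $C$ are positive absolute constants. Put $M=e^{D^2/4}/D$. A large $C_0$ makes both $D$ and $M\sigma^2=e^{D^2/4}/(D^3n^4)$ as large as needed. The midpoints $\xi=(j-\frac12)D$, $1\le j\le n$, are mapped to

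$$y_j=(j-\tfrac12)\varpi+d_j,\qquad d_j=\tfrac12\sigma(n+1-2j)+O(e^{-D^2/4}).$$

Let $B(W)=\int(W'^2-6S^2W^2)\,dy$. Its lowest Dirichlet eigenvalue on $(\varpi/2,3\varpi/2)$ is zero, with eigenfunction $S'$, and $|S''|=2$ at both ends. If the ends are shifted by $d$ and $d'$, Hadamard's formula gives the eigenvalue $c(d-d')+O(d^2+d'^2)$.

Here $d_j-d_{j+1}\ge\sigma/2$ and $d_j^2=O(\sigma/D)$. The eigenvalue on $(y_j,y_{j+1})$ is therefore at least $c\sigma$. On the two end intervals it is at least $c$, because $h>0$ on $(0,\varpi/2]$. Together with $B(W)\ge\|W'\|^2-6\|W\|^2$, this gives

$$B(W_0)\ge c\sigma\|W_0'\|^2\tag{11}$$

for every $W_0\in H^1_0$ that vanishes at all the $y_j$.

At distance $s$ from the nearest Gaussian center, $y_\xi$ is comparable to $e^{-s^2}$. The distance from $y$ to $\{0,y_1,\dots,y_n,\ell\}$ is then at most $C\int_s^\infty e^{-t^2}dt\le Cy_\xi=Cm^{-1/2}$. Hardy's inequality yields

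$$\int mW_0^2\le C\|W_0'\|^2 .\tag{12}$$

The functions $W_0$ form a subspace of codimension $n$, so the min-max principle gives $e_{n+1}\ge c\sigma$.

To bound $e_1$, write $W=W_0+W_1$, where $W_1$ is the piecewise linear interpolant of the values $t_j=W(y_j)$, with zero end values. Since $\|W_1\|_{H^1}\le C|t|$, Eq. (11) gives

$$B(W)\ge c\sigma\|W_0'\|^2-C|t|^2/\sigma .$$

Each interval $|\xi-(j-\frac12)D|\le1/D$ has weight $\int m\,dy=\int d\xi/y_\xi\ge cM$, while its length in $y$ is $O(e^{-D^2/4})$. Hence $\int mW_1^2\ge cM|t|^2$, and Eq. (12) gives

$$|t|^2\le\frac CM\left(\int mW^2+\|W_0'\|^2\right).$$

For large $M\sigma^2$, the last two displays imply $e_1\ge-C/(M\sigma)$. Thus $e_1+e_{n+1}>0$, and Result 1(iii) applies.

*Proof of (b).* For $n=1$, Eq. (9) gives $G(\varpi/2,\varpi/2)=-1/(2\varpi)$. So $G\le-c$ on $J\times J$, for some closed interval $J$ centered at $\varpi/2$. Take $c_0$ and $c_k$ in the interior of $J$.

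As $D\to\infty$, the mass $N=\int_JmS\,dy$ diverges. Outside $J$ we have $m\le C/\operatorname{dist}(y,\{0,\varpi\})^2$ uniformly in $D$, with $C$ now depending on the weights. That part of $mS$ therefore stays bounded in $H^{-1}$. It follows that $q\le-cN^2+CN+C<0$ for large $D$, and Result 1(ii) applies. Finally, $U_1$ stays bounded at the $k+1$ centers and diverges at the $k$ midpoints, which produces the humps.

No condition on $\gamma$ or $\delta$ was used. The drives of Ref. [2] thus turn these solutions into stable breathing, resonant, quasiperiodic and moving multisolitons.

*High-order solitons.-* The profile in Result 2(a) depends on $n$, and this cannot be avoided.

**Result 3.** *(a) For every admissible $p$, all but finitely many of the $U_n$ are unstable.*

*(b) For $p=e^{-\xi^2}$, the model of Ref. [2], $U_1$ is orbitally stable, $U_2$ is orbitally stable among odd functions, and $U_n$ is unstable for every $n\ge3$.*

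We first treat part (a) and the cases $n\ge5$ of part (b). Since $\Delta_n$ is quadratic in $m$, normalize $m(1)=1$. Let $H=1.2y-0.375y^2$ on $[0,2]$, $H=0.2(6.5-y)$ on $[2,6.5]$, and $H=0$ afterwards. Then $\int H'^2=0.96$. Equation (7) gives $2Z'=f'-\alpha f/y$. Expanding $(Z-\langle Z\rangle-H')^2\ge0$ and integrating by parts, we find for $n\ge5$

$$\int_0^{\ell/2}\left[(Z-\langle Z\rangle)^2-f^2\right]dy\ \ge\ I:=\int_0^{\ell/2}f\left(H'+\frac{\alpha H}{y}-f\right)dy-0.96 .\tag{13}$$

We claim that $I>0.02$ under the conditions

$$\begin{aligned}&1.5\le\alpha\le2,\quad y^2m\ge0.9\,y^{1/3}&&(0<y\le1),\\&1.3\le\alpha\le2&&(1\le y\le2),\\&\alpha\ge0,\quad ym\le0.87&&(2\le y\le\ell/2).\end{aligned}\tag{14}$$

The equation $(S^2)''=2-6S^4$ gives $y^2-y^6/5\le S^2\le y^2-y^6/5+2y^{10}/75$ on $[0,1]$. We split the integral in $I$ into three parts.

On $(0,1)$, $H'+\alpha H/y\ge\kappa:=3-21y/16$, and

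$$f_0:=0.9\,y^{1/3}(1-y^4/5)\le f\le1-13y^4/75\le\kappa/2 .$$

This part contributes at least $\int_0^1f_0(\kappa-f_0)\,dy>1.022$.

On $(1,2)$, $H'+\alpha H/y\ge\kappa:=2.76-1.2375y$ and $S^2/y^2\le f\le y^{-1.3}$. Since $S^2\ge0.6$ on $[1,1.8]$, these bounds give $|f-\kappa/2|\le0.27$ on $[1,2]$. This part contributes at least $\int_1^2\kappa^2/4\,dy-0.27^2>0.163$.

For $y>2$, use $S\le\varpi-y$ on $(2,\varpi)$, together with $\int_0^\varpi S^2=\pi/\varpi$ and $\int_0^\varpi S^4=\varpi/3$. On a complete hump, symmetry and convexity let us replace $1/y$ or $1/y^2$ by the mean of its end values. Hence

$$\int_2^{6.5}\frac{S^2}{y}<0.041+0.343+0.115<0.5,$$

$$\int_2^\infty\frac{S^4}{y^2}<0.005+\frac{\pi^2/6-1/2}{3\varpi}<0.151 .$$

This part contributes at least $-0.2(0.87)(0.5)-0.87^2(0.151)>-0.202$. In total $I>1.022+0.163-0.202-0.96>0.02$, as claimed.

To prove (a), use Eq. (6) to choose $\epsilon$, independent of $n$, such that $|\alpha-2|\le1/4$ for $y\le\epsilon\ell$. On $[\epsilon\ell,\ell/2]$ we have $m\le Cm(\epsilon\ell)$, with $C$ independent of $n$. Thus $f\le C\min(y^{-1/4},y^{-7/4})$ on $(0,\ell/2)$.

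As $n\to\infty$, $\alpha\to2$ and $m\to y^{-2}$ pointwise. These limits satisfy Eq. (14), so dominated convergence gives $I>0$ for large $n$. The same argument applies to the other half of $(0,\ell)$, and therefore $\Delta_n>0$.

For the Gaussian, symmetry lets us write $y=\frac\ell2\operatorname{erfc}\xi$ with $\xi\ge0$. Then $m\propto e^{2\xi^2}$ and

$$\alpha=2\sqrt\pi\,\xi e^{\xi^2}\operatorname{erfc}\xi=2\int_0^\infty e^{-t-t^2/(4\xi^2)}dt .$$

So $0\le\alpha<2$, and $\alpha$ decreases with $y$ and increases with $n$ at fixed $y$. In particular, $\log m$ is convex in $\log y$. For $n=5$, the points $\xi=1.4,\ 1,\ 0.7$ give $y=0.3128,\ 1.0311,\ 2.112$ and $\alpha=1.681,\ 1.516,\ 1.305$. This proves the bounds on $\alpha$ in Eq. (14) for all $n\ge5$.

On $(0,1]$ the normalized $m$ is smallest for $n=5$. In that case, since $y^2m$ is increasing, its value at $y=0.3128$ is at least $(0.3128/1.0311)^2e^{1.92}>0.627$. The tangent to $\log m$ at that point gives $y^2m\ge0.627\,(y/0.3128)^{2-\alpha(0.3128)}\ge0.9\,y^{1/3}$.

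By convexity, $ym$ is largest on $[2,\ell/2]$ at an end point. Its end values are at most $2^{-0.3}$ and $1/(e^2\operatorname{erfc}1)$, both below $0.87$. Thus Eq. (14) holds, and $\Delta_n>0$ for every $n\ge5$.

*Low-order solitons.-* It remains to find the signs of $\Delta_1,\dots,\Delta_4$ for the Gaussian. Means are now taken with the density $e^{-\xi^2}/\sqrt\pi$. Up to normalization,

$$f=e^{2\xi^2}S^2\!\left(\tfrac\ell2\operatorname{erfc}\xi\right),\qquad Z=\tfrac12f+2\int_0^\xi tf(t)\,dt .$$

Hermite expansion shows that $\operatorname{Var}Y\le\frac14\langle Y'^2\rangle$ for even $Y$. Hence

$$\sqrt{\operatorname{Var}Z}\le\tfrac12\sqrt{\operatorname{Var}f}+\sqrt{\langle\xi^2f^2\rangle}.\tag{15}$$

For a lower bound, take $\chi=(2\xi-\partial_\xi)(\xi e^{-\xi^2/5})$, which has $\langle\chi\rangle=0$ and $\langle\chi^2\rangle=73/(49\sqrt{1.4})<1.26$. Integration by parts in $\langle Z\chi\rangle$ and the Cauchy-Schwarz inequality give

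$$\operatorname{Var}Z\ge\frac{\langle Kf\rangle^2}{1.26},\qquad K=(3.2\xi^2-0.5)e^{-\xi^2/5}.\tag{16}$$

We enclose these means by trapezoidal sums of step $0.1$ with an explicit error bound. The values of $f$ below are accurate to $10^{-3}$. They follow from tabulated values of $\operatorname{erfc}$, the series $S^2=y^2-y^6/5+2y^{10}/75-y^{14}/325+\cdots$, and the identity $S^2(\frac\varpi2-y)=[1-S^2(y)]/[1+S^2(y)]$.

| $\xi$ | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|
| 0.0 | 1 | 0 | 1 | 0 |
| 0.1 | 0.977 | 0.089 | 0.688 | 0.346 |
| 0.2 | 0.913 | 0.361 | 0.204 | 1.040 |
| 0.3 | 0.825 | 0.798 | 0.000 | 0.851 |
| 0.4 | 0.727 | 1.283 | 0.192 | 0.193 |
| 0.5 | 0.632 | 1.639 | 0.843 | 0.019 |
| 0.6 | 0.546 | 1.771 | 1.818 | 0.599 |
| 0.7 | 0.472 | 1.720 | 2.654 | 1.999 |
| 0.8 | 0.410 | 1.578 | 3.016 | 3.584 |
| 0.9 | 0.358 | 1.410 | 2.975 | 4.477 |
| 1.0 | 0.314 | 1.250 | 2.747 | 4.590 |
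| 1.1 | 0.277 | 1.107 | 2.472 | 4.303 |
| 1.2 | 0.246 | 0.985 | 2.210 | 3.902 |
| 1.3 | 0.220 | 0.879 | 1.977 | 3.508 |
| 1.4 | 0.197 | 0.789 | 1.775 | 3.153 |
| 1.5 | 0.178 | 0.711 | 1.600 | 2.843 |

For $\xi=1.6,1.7,\dots,2.5$, and to the same accuracy, $f$ equals $n^2$ times 0.16089, 0.14621, 0.13337, 0.12208, 0.11211, 0.10327, 0.09540, 0.08837, 0.08206, 0.07638. The sums over $|\xi|\le2.5$ that we need are:

| $n$ | $\langle f^2\rangle$ | $\langle f\rangle$ | $\langle\xi^2f^2\rangle$ | $\langle Kf\rangle$ |
|---|---|---|---|---|
| 1 | 0.476 | | 0.070 | |
| 2 | 1.347 | 0.992 | 0.694 | |
| 3 | 2.768 | | | 1.885 |
| 4 | 4.837 | | | 2.803 |

Suppose an integrand is analytic and decays uniformly in $|\operatorname{Im}\xi|<\beta$, and has $L^1$ norm at most $M_0$ on each horizontal line. Then the infinite trapezoidal sum of step $0.1$ has error at most $2M_0/(e^{20\pi\beta}-1)$ [14, Theorem 5.1].

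Take $\beta=0.2$ for $n\le3$ and $\beta=0.15$ for $n=4$. By evenness we may assume $s=\operatorname{Re}\xi\ge0$. In the strip, $z=\frac\ell2\operatorname{erfc}\xi$ satisfies $|\operatorname{Im}z|\le0.93e^{-s^2}$. The addition theorem gives

$$|S(z)|^2=\frac{S^2(\operatorname{Re}z)+S^2(\operatorname{Im}z)}{1-S^2(\operatorname{Re}z)\,S^2(\operatorname{Im}z)} .$$

For $s\le0.7$, the bound $S^2(0.93)<0.75$ yields $|f|\le7e^{0.98}<19$. For $s\ge0.7$ we have $|S(z)|^2\le|z|^2/0.675$ and $|e^{\xi^2}\operatorname{erfc}\xi|\le e^{s^2}\operatorname{erfc}s<0.53$, so $|f|<12$. Thus $M_0=380$ serves for all the listed means. The quadrature error is below $0.003$ for $n\le3$ and below $0.07$ for $n=4$.

The omitted nodes have total weight below $0.00032$, and the averaged functions are below $8$ there because $f\le\ell^2/(4\pi\xi^2)$. Rounding adds less than $0.004$. Each listed mean is therefore correct to $0.01$ for $n\le3$, and to $0.1$ for $n=4$. Allowing for these errors, we obtain:

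- For $n=1$, $\langle\xi^2f^2\rangle<\frac14\langle f^2\rangle$, so Eq. (15) gives $\Delta_1<0$.
- For $n=2$, Eq. (15) gives $\sqrt{\operatorname{Var}Z}<1.153$, while $\sqrt{\langle f^2\rangle}>1.156$. So $\Delta_2<0$.
- For $n=3$, Eq. (16) gives $\operatorname{Var}Z>2.79$, while $\langle f^2\rangle<2.78$. So $\Delta_3>0$.
- For $n=4$, Eq. (16) gives $\operatorname{Var}Z>5.7$, while $\langle f^2\rangle<5$. So $\Delta_4>0$.

Result 1 now completes the proof of Result 3.

*Conclusions.-* A row of Gaussian interaction spots, with its matching multiwell trap, supports explicit stable multisolitons with arbitrarily many humps, under every time modulation allowed by the similarity transformation. Formula (8) reduces the Vakhitov-Kolokolov test to quadratures. It shows that no admissible profile stabilizes infinitely many orders, and it proves the numerical observations of Ref. [2] for $n=1$ and for all $n\ge3$.

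Two questions remain open. We have not decided the stability of the Gaussian soliton $n=2$ against even perturbations. For the sign-changing solitons of Result 2(a) we have proved linear stability only, and their nonlinear behavior over unlimited times is unknown.
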